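\documentclass[tightenlines,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rc}{\rho_{\rm cr}}
\newcommand{\OV}{\Omega_V}
\newcommand{\OM}{\Omega_M}

\begin{document}

\title{Singularities distinguish the Jordan and Einstein frames of loop quantum Brans-Dicke cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loop quantisations of Brans-Dicke cosmology in the Jordan and Einstein frames are known to give different bounces. We show that they also differ on whether the space-time is singular. We treat all solutions of the effective equations with matter, for any positive potential whose logarithmic slope stays in a closed subinterval of $(-1,2)$. For $\omega\geq 9/2$ there is an exact criterion. In the Jordan frame quantisation, every solution has a big rip at finite time if $\int d\varphi/\sqrt{\varphi V}$ converges at $\varphi=0$, and every solution is causally geodesically complete if it diverges there. In the Einstein frame quantisation the same alternative is decided by the same integral at $\varphi=\infty$. In particular, with dust, radiation and any positive cosmological constant, all solutions of the first theory are singular and all solutions of the second are complete. We also prove that the curvature regularisation of the Jordan frame Hamiltonian removes the singularity for every potential in the class.
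\end{abstract}

\maketitle

\section{Introduction}

Brans-Dicke gravity \cite{BD} is the simplest theory in which the gravitational constant is a dynamical field. It can be written in the Jordan frame or in the Einstein frame, and classically the two describe the same solutions. In loop quantum cosmology (LQC) of general relativity the big bang is replaced by a bounce \cite{APS}. Moreover, in the effective flat model the Hubble parameter is bounded for any matter, so that neither a big bang nor a big rip can occur \cite{Singh}. Loop quantisation has been extended to scalar-tensor theories \cite{ZM} and to Brans-Dicke cosmology \cite{ZAM}, and it is natural to ask whether this property survives.

Artymowski, Ma and Zhang \cite{AMZ} showed that quantisation in the two frames gives inequivalent effective theories. They found bouncing solutions in both frames for vanishing potential, and in the Einstein frame for $V\propto\varphi^2$. The differences they identified concern the scale and the shape of the bounce. Particular inflationary potentials were studied afterwards \cite{AHO,JMZ,Chen}. Closest to the present work, Chen \cite{Chen} found by phase-plane and numerical methods that many histories of the Jordan frame $R^2$ model reach $\varphi=0$. Han \cite{Han19,Han21} showed that the Jordan frame equations have two low-energy branches, only one of which is classical. He also compared several regularisations and found numerically that each is non-singular in one model \cite{Han22}. To our knowledge, no criterion for singularity resolution has been established in either frame.

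The purpose of this paper is to obtain such a criterion, for a class of potentials defined only by a bound on the slope and for all initial data. It involves the integrals
\begin{equation}
I_0=\int_0^1\frac{d\varphi}{\sqrt{\varphi V(\varphi)}}\ ,\qquad
I_\infty=\int_1^\infty\frac{d\varphi}{\sqrt{\varphi V(\varphi)}}\ .\label{I}
\end{equation}
For $\omega\geq9/2$, every solution of the Jordan frame quantisation is singular if $I_0<\infty$, and none is if $I_0=\infty$. For the Einstein frame quantisation the same holds with $I_\infty$ in place of $I_0$. The existence of the singularities is proved for all $\omega>-3/2$. For comparison, a light Brans-Dicke field must have $\omega\gtrsim4\times10^4$ \cite{Cassini}.

As in Ref.~\cite{AMZ}, the Jordan metric is regarded as the physical one whichever frame is quantised, and we work with effective equations that contain holonomy corrections only. We set $8\pi G=\hbar=1$.

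Sec.~\ref{sec:class} gives the classical Hamiltonian and our assumptions. In Sec.~\ref{sec:eff} the effective equations are written in bounded variables. The Jordan and Einstein frame quantisations are analysed in Secs.~\ref{sec:J} and \ref{sec:E}, and the curvature regularisation in Sec.~\ref{sec:alt}. Sec.~\ref{sec:concl} compares the results.

\section{Classical Brans-Dicke theory}\label{sec:class}

The Jordan frame action is
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\left[\varphi R-\frac{\omega}{\varphi}\,\partial_\mu\varphi\,\partial^\mu\varphi-2V(\varphi)\right]+S_M\ ,
\end{equation}
with $\varphi>0$. We define
\begin{equation}
\beta=2\omega+3>0\ ,\qquad \kappa=\sqrt{\beta/3}\ ,
\end{equation}
so that $\omega=0,\ 8/3,\ 9/2$ correspond to $\kappa=1,\ 5/3,\ 2$.

Consider the flat FRW metric with cosmic time $t$, scale factor $a$ and $H=\dot a/a$. Let $v\propto a^3$ be the volume of the elementary cell and let $K=\varphi H+\dot\varphi/2$. In terms of the connection variables of Ref.~\cite{AMZ}, $v=p^{3/2}$ and $K=c/(\gamma\sqrt p)$, where $\gamma$ is the Barbero-Immirzi parameter. With $x=\ln\varphi$ and $\pi_x=\varphi\pi_\varphi$, the brackets are $\{K,v\}=\frac12$ and $\{x,\pi_x\}=1$. Evolution in the time $\tau$ defined by $dt=\varphi v\,d\tau$ is generated by the constraint
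\begin{equation}
\mathcal C=-3(vK)^2+\frac1\beta(\pi_x+3vK)^2+U\ ,\qquad U=\varphi v^2(V+\rho)\ ,\label{Ccl}
\end{equation}
where $\rho$ is the matter density. The Einstein frame $\tilde g_{\mu\nu}=\varphi g_{\mu\nu}$ is reached by the canonical transformation
\begin{equation}
\tilde v=\varphi^{3/2}v\ ,\qquad \tilde K=\varphi^{-3/2}K\ ,\qquad \tilde\pi_x=\pi_x+3vK\ .
\end{equation}

Unless stated otherwise we make two assumptions.
\begin{enumerate}
\item[(A1)] The matter is a finite mixture of non-interacting perfect fluids with constant equation of state parameters in $[0,1]$, and $\rho>0$. Dust, radiation and a massless scalar field are included. Thus $w=P_M/\rho\in[0,1]$, where $P_M$ is the pressure, and $v\,d\rho/dv=-(1+w)\rho$.
\item[(A2)] The potential is smooth and positive on $(0,\infty)$, and there are constants $n_1,n_2$ such that
\begin{equation}
-1<n_1\leq n(\varphi):=\frac{\varphi V_\varphi}{V}\leq n_2<2\ .
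\end{equation}
\end{enumerate}
A cosmological constant $V=\Lambda>0$ has $n=0$. By (A2), $\varphi V$ and $\varphi^4V$ increase from $0$ to $\infty$, while $V/\varphi^2$ decreases from $\infty$ to $0$.

We call a solution \emph{complete} if all causal geodesics of $g_{\mu\nu}$ are complete. Along such a geodesic the affine parameter is $\int dt/\sqrt{\epsilon+k^2/a^2}$, with $\epsilon\in\{0,1\}$ and $k$ constant. It is therefore sufficient that $t$ ranges over $\mathbb R$ and $a$ is bounded below by a positive constant. By a \emph{big rip} we mean that $a\to\infty$ and $|H|\to\infty$ at a finite $t$, in the future or in the past. Whenever $|H|\to\infty$ the Kretschmann scalar $12[(\dot H+H^2)^2+H^4]$ diverges.

\section{LQC corrections in Jordan and Einstein frames}\label{sec:eff}

\subsection*{Effective Hamiltonians}

Let $\Delta$ be the area gap, $\lambda=\gamma\sqrt\Delta$ and $\rc=3/\lambda^2$. We consider three effective constraints, all of the form
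\begin{equation}
\mathcal C_{LQC}=-3Q^2+\frac{\Pi^2}{\beta}+U\ ,\label{C}
\end{equation}
with
\begin{equation}
\begin{array}{llll}
({\rm J})\quad & b=\lambda K\ ,\quad & Q=v\sin b/\lambda\ ,\quad & \Pi=\pi_x+3Q\ ,\\[2pt]
({\rm E}) & b=\lambda\tilde K\ , & Q=\tilde v\sin b/\lambda\ , & \Pi=\tilde\pi_x\ ,\\[2pt]
({\rm J}^*) & b=\lambda K\ , & Q=v\sin b/\lambda\ , & \Pi=\pi_x+3Q\cos b\ .
\end{array}
\end{equation}
Here (J) and (E) are the Jordan and Einstein frame quantisations of Refs.~\cite{ZAM,AMZ}. The model (J$^*$) is the curvature regularisation given in Eq.~(31) of Ref.~\cite{Han22}, specialised to Brans-Dicke theory and coupled to matter.

Since $U>0$, the constraint forbids $\sin b=0$. Reversing the signs of $b$, of the scalar momentum and of $t$ maps solutions to solutions, so we take $0<b<\pi$. This sector contains the classical expanding regime $b\to0^+$. Results for the other sector follow by exchanging past and future. The models (E) and (J$^*$) have a second time reversal, in which $b\to\pi-b$ instead of $b\to-b$. The model (J) does not.

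\subsection*{Equations of motion}

We use normalised variables of the kind familiar from classical cosmology \cite{WE}:
\begin{equation}
h=\frac{Q}{\varphi v}\ ,\qquad u=\frac{\Pi}{3\kappa Q}\ ,\qquad \OV=\frac{V}{3\varphi h^2}\ ,\qquad \OM=\frac{\rho}{3\varphi h^2}\ ,\qquad z=\ln\tan\frac b2\ .
\end{equation}
Thus $\sin b=1/\cosh z$ and $\cos b=-\tanh z$. The constraint becomes $u^2+\OV+\OM=1$, and the definitions give
\begin{align}
&h=\frac{\sin b}{\lambda\varphi}\ ,\qquad \varphi V=\rc\,\OV\sin^2b\ ,\qquad \varphi\rho=\rc\,\OM\sin^2b &&({\rm J},{\rm J}^*)\ ,\label{conJ}\\
&h=\frac{\sqrt\varphi\,\sin b}{\lambda}\ ,\qquad \frac{V}{\varphi^2}=\rc\,\OV\sin^2b &&({\rm E})\ .\label{conE}
\end{align}
We also need the quantity $D=3u^2+\frac32(1+w)\OM$, which satisfies
\begin{equation}
\tfrac32\,(1+u^2-\OV)\leq D\leq3(1-\OV)\ .\label{D}
\end{equation}

Let a prime denote $d/d\eta$, where $d\eta=h\,dt=Q\,d\tau$. The derivatives of $U(v,x)$ are
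\[
v\,\partial_vU=2Q^2(3-D)\ ,\qquad \partial_xU=3Q^2\left[(1+n)\OV+\OM\right]\ .
\]
In (E) the $x$ derivative is taken at fixed $\tilde v$ and equals $\partial_xU-\frac32v\,\partial_vU$. Hamilton's equations for (\ref{C}) then give
\begin{equation}
x'=\frac{2u}{\kappa}\ ,\qquad z'=\frac{3\sigma u}{\kappa}-D\ ,\qquad
u'=\frac{F\OV+F_M\OM}{\kappa}-(3-D)\,u\cos b\ ,\label{eom}
\end{equation}
where the coefficients and the expansion rate are
\begin{equation}
\begin{array}{c|c|c|c|c}
 &\ \sigma\ & F & F_M & (\ln a)'=H/h\\ \hline
({\rm J}) & 1 & 3\cos b-1-n & \frac32(1-w)\cos b-1 & (1-u/\kappa)\cos b\\[2pt]
({\rm E}) & 0 & 2-n & \frac12(1-3w) & \cos b-u/\kappa\\[2pt]
({\rm J}^*) &\ \cos b\ &\ 3\cos^2b-1-n\ &\ \frac12(1+3w)-3w\cos^2b\ &\ \cos b-(u/\kappa)\cos2b
\end{array}\label{table}
\end{equation}
For (J) these reproduce the equations of Ref.~\cite{AMZ} when $\cos b>0$, and both branches of Ref.~\cite{Han19} in vacuum.

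All the right-hand sides are bounded uniformly. Since $(\ln\sin b)'=z'\cos b$, Eqs.~(\ref{conJ}) and (\ref{conE}) show that $(\ln h)'$ and $(\ln\OV)'$ are bounded too. Hence every solution exists for all $\eta\in\mathbb R$. The question is whether the range $(t_-,t_+)$ of cosmic time is infinite, where
\begin{equation}
dt=\frac{d\eta}{h}=\sqrt{\OV}\;T(x)\,d\eta\ ,\qquad T(x):=\sqrt{\frac{3\varphi}{V}}\ .\label{time}
\end{equation}
Note that $\int T\,dx=\sqrt3\int d\varphi/\sqrt{\varphi V}$ and $|d\ln T/dx|\leq1$. Note also that if $\int d\eta/h$ converges at one end, then $h\to\infty$ there, because $(\ln h)'$ is bounded.

\subsection*{Two estimates}

Suppose that $\int D\,d\eta$ is small over an interval of unit length. As $\OV$ is uniformly Lipschitz, (\ref{D}) makes $1-\OV$ small on the whole interval. Then $u$, $\OM$, $D$ and $b'$ are small there as well. By the mean value theorem $u'$ is small at some point, and by (\ref{eom}) so is $F$. This proves the following.

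\begin{lemma}\label{L1}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\int D\,d\eta<\delta$ over a unit interval, then $1-\OV$, $|u|$ and $|b'|$ are less than $\varepsilon$ throughout the interval, and $|F|<\varepsilon$ at some point of it.
\end{lemma}

Next, let $X(\eta)$ be monotonic on a half-line and change by at least $\delta$ over every unit interval. It spends an $\eta$-time of at most $1+1/\delta$ in any unit range of $x$, and on such a range $T$ varies by at most a factor $e$. So $\int T(X)\,d\eta$ is bounded by a multiple of $\int T\,dx$ over the range of $X$. In the opposite direction, $|x'|\leq2/\kappa$ gives $\int T(x)\,d\eta\geq\frac\kappa2\int T\,|dx|$. Together with (\ref{time}) this yields the second estimate.

\begin{lemma}\label{L2}
Consider a half-line of $\eta$. Let $I$ denote $I_0$ when the limits below are $-\infty$, and $I_\infty$ when they are $+\infty$.
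\begin{enumerate}
\item[(a)] If $X(\eta)\to\mp\infty$ monotonically, changing by at least $\delta>0$ over every unit interval, and $I<\infty$, then $\int T(X)\,d\eta<\infty$.
\item[(b)] If $x\to\mp\infty$, $\OV$ has a positive lower bound and $I=\infty$, then the elapsed cosmic time is infinite.
\end{enumerate}
\end{lemma}

\section{Global evolution for the Jordan frame quantisation}\label{sec:J}

\subsection*{A monotonic function}

In the model (J) the angle $b$ is not monotonic. However, (\ref{eom}) gives
\begin{equation}
L:=z-\tfrac32x=\ln\frac{\tan(b/2)}{\varphi^{3/2}}\ ,\qquad L'=-D\leq0\ .\label{L}
\end{equation}
In the limits $b\to0$ and $b\to\pi$, the functions $e^{2L}$ and $e^{-2L}$ become proportional to the two local Lyapunov functions used in Ref.~\cite{Han21} near a zero of the potential. What matters here is that $L$ is monotonic on the whole phase space.

By (\ref{conJ}), $\varphi V\leq\rc$, so $\varphi$ is bounded above. Using $\sin b\leq2e^{\pm z}$ we also obtain
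\begin{equation}
\varphi^4V\leq4\rc\,e^{-2L}\ ,\qquad \varphi^{-2}V\leq4\rc\,e^{2L}\ .\label{two}
\end{equation}
Let $X_+(L)$ and $X_-(L)$ be the values of $x$ that saturate the first and the second inequality. Then
\begin{equation}
X_-(L)\leq x\leq X_+(L)\ ,\qquad \frac{dX_+}{dL}=-\frac{2}{4+n}\leq-\frac13\ ,\qquad \frac{dX_-}{dL}=-\frac{2}{2-n}\leq-\frac23\ .\label{X}
\end{equation}
Since $x$ is bounded above, $L$ is bounded below.

Suppose that $L$ stays bounded as $\eta\to+\infty$ or as $\eta\to-\infty$. At that end $x$ is bounded and $\int D\,d\eta$ converges. Lemma~\ref{L1} gives $u\to0$ and $3\cos b\geq1+n_1-o(1)$. Hence $(\ln a)'$ eventually exceeds a positive constant.

Towards the future this always applies. Then $h\leq1/(\lambda\varphi)$ is bounded and $a$ increases, so every solution is future complete. Towards the past it would give $a\to0$ with $x$ bounded, contradicting $\varphi\rho\leq\rc$. Therefore
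\begin{equation}
L\to\infty\ ,\qquad \varphi\to0\ ,\qquad \varphi V\to0\qquad\text{as }\eta\to-\infty\ .\label{past}
\end{equation}

\subsection*{Singular solutions}

Consider a point at which $\varphi V$ is small and $\OV\geq\frac12$. By (\ref{conJ}), $\cos b$ is close to $\pm1$. So $F$ is close to $2-n\geq2-n_2$ or to $-4-n\leq-3$, and cannot be small. By Lemma~\ref{L1} and (\ref{past}) there is thus a $\delta>0$ such that
\begin{equation}
L(\eta-1)-L(\eta)\geq\delta\qquad\text{for all sufficiently negative }\eta\ .\label{lin}
\end{equation}
On the other hand, (\ref{conJ}) and (\ref{X}) give
\begin{equation}
\frac1h=\frac\lambda2\left(e^{L+5x/2}+e^{-L-x/2}\right)
\leq\frac\lambda2\left(e^{L+5X_+/2}+e^{-L-X_-/2}\right)=T(X_+)+T(X_-)\ .\label{key}
\end{equation}
The last step uses the definitions of $X_\pm$ and $\lambda^2\rc=3$. By (\ref{X}) and (\ref{lin}), Lemma~\ref{L2}(a) applies to both $X_+$ and $X_-$. Hence, if $I_0<\infty$, then $t_-$ is finite and $h\to\infty$ as $t\to t_-$.

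To identify the singularity, let $\kappa>1$. From (\ref{eom}), (\ref{D}) and $2|u|\leq1+u^2$,
\begin{equation}
z'\leq-\frac32\left(1-\frac1\kappa-\OV\right)\ ,\qquad \OV=\frac{\varphi V}{\rc}\cosh^2z\ .\label{strip}
\end{equation}
Fix $Z>0$. At sufficiently early times, $z'$ is below a negative constant whenever $|z|\leq Z$. Followed backwards, a solution in this strip leaves it through $z=Z$ and cannot return. Since $Z$ is arbitrary, $\cos b$ tends to $+1$ or to $-1$ in the past. As $|H|\geq(1-1/\kappa)\,h\,|\cos b|$, the Hubble parameter diverges whenever $h$ does.

For $\kappa>5/3$ the limit $\cos b\to+1$ is impossible. In that limit
\begin{equation}
(\ln\varphi\rho)'=\frac{2u}{\kappa}-3(1+w)\left(1-\frac u\kappa\right)\cos b\leq\frac5\kappa-3+o(1)\ ,
\end{equation}
so $\varphi\rho$ would grow without bound towards the past. Thus $\cos b\to-1$ and $(\ln a)'\leq-(1-1/\kappa)+o(1)$, which gives $a\to\infty$ in the past. This conclusion does not depend on $I_0$. Every solution therefore bounces, but for $I_0<\infty$ the contraction starts from a big rip.

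\subsection*{Complete solutions}

Now let $\kappa\geq2$. Using (\ref{conJ}), (\ref{D}) and $\cos b\to-1$, we find at early times
\begin{equation}
(\ln\OV)'=(1+n)x'-2z'\cos b=\frac{2(4+n)u}{\kappa}-2D+o(1)\leq-\left(3-\frac{4+n_2}{\kappa}\right)+3\OV+o(1)\ .\label{OVJ}
\end{equation}
The bracket is positive because $n_2<2$. Hence $\OV$ increases towards the past whenever it is small, and it has a positive lower bound on $\eta\leq0$. If $I_0=\infty$, Lemma~\ref{L2}(b) gives $t_-=-\infty$. Since $a\to\infty$ at both ends, the solution is complete. We have proved the following.

\begin{theorem}\label{TJ}
Assume (A1) and (A2). Every solution of (J) with $0<b<\pi$ is future complete, and $\varphi\to0$ towards the past.
\begin{enumerate}
\item[(i)] If $I_0<\infty$, every solution begins at a finite cosmic time. For $\omega>0$ the curvature diverges there, and for $\omega>8/3$ the singularity is a big rip.
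\item[(ii)] If $I_0=\infty$ and $\omega\geq9/2$, every solution is complete.
\end{enumerate}
\end{theorem}

The effective density $\rho_e=\frac\beta4\dot\varphi^2+\varphi(V+\rho)=\rc\sin^2b$ never exceeds $\rc$. For $\omega>0$ it even tends to zero at the singularity. In Ref.~\cite{Han19} the bound on $\rho_e$ is taken to imply that $H$ cannot diverge. What it controls, however, is $\varphi H$, and the theorem shows that the dynamics can force $\varphi$ to zero.

\subsection*{The $V=\Lambda$ case}

For a cosmological constant $I_0<\infty$, and for $\kappa\geq2$ the blow-up rate can be found. At early times $(\ln\rho)'\geq\frac32-o(1)$, so $\OM/\OV=\rho/\Lambda\to0$ in the past. Then (\ref{eom}) becomes
\begin{equation}
u'=3(1-u^2)(u-u_*)+o(1)\ ,\qquad u_*=\frac{4}{3\kappa}\ .
\end{equation}
Since $1-u^2\geq\OV$ is bounded below, $u\to u_*$ as $\eta\to-\infty$. Consequently
\[
\frac{d}{dt}\frac1h=-(\ln h)'=x'-z'\cos b\ \longrightarrow\ \frac{5u_*}{\kappa}-3u_*^2=\frac{u_*}{\kappa}\ .
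\]
For every solution, therefore,
\begin{equation}
(t-t_-)\,H\to-\frac{2\omega-1}{4}\ ,\qquad (t-t_-)\,\frac{\dot\varphi}{\varphi}\to2\qquad\text{as }t\to t_-\ .\label{rate}
\end{equation}
The rate depends neither on the matter content nor on $\Lambda$.

Matter is not the cause of the singularity. If $\rho=0$ and $L$ is bounded in the past, Lemma~\ref{L1} shows that the solution tends to the de Sitter point $u=0$, $\cos b=\frac13$, $\varphi=8\rc/(9\Lambda)$. The constraint gives $L\geq\ln\tan\frac b2-3\ln\sin b+\frac32\ln(\Lambda/\rc)$, so this point is the unique absolute minimum of $L$. As $L$ does not increase, the solution stays there for all time. Every other vacuum solution obeys (\ref{past}), and hence reaches $\varphi=0$ at a finite $t_-$.

\subsection*{Potentials with a minimum}

The finite-time argument only uses the potential near $\varphi=0$. Let $V\geq0$ be any potential that is smooth on $[0,\infty)$ and has $V(0)>0$, and allow $\rho\geq0$. Choose $\varphi_1$ such that $V>0$ and $|n|\leq\frac12$ on $(0,\varphi_1]$. Take data with $\varphi<\varphi_1$ and with $L$ sufficiently large. These form a non-empty open set, since it contains the data with $b=\pi/2$ and small $\varphi$.

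Towards the past $L$ does not decrease, so (\ref{two}) prevents $\varphi$ from reaching $\varphi_1$ and keeps $\varphi V$ small. Then (\ref{lin}) and (\ref{key}) hold, and all these solutions reach $\varphi=0$ in finite time. For $\omega=0$ and $V\propto(\varphi-1)^2$ this proves, for an open set of data, the behaviour found in Ref.~\cite{Chen}.

\section{Global evolution for the Einstein frame quantisation}\label{sec:E}

In the model (E) we have $z'=-D$ and $F\geq2-n_2>0$. By Lemma~\ref{L1}, $z$ decreases by at least a fixed $\delta>0$ over every unit interval. Thus $b$ runs monotonically from $\pi$ to $0$, which is the usual bounce of the Einstein metric. Because of the symmetry $b\to\pi-b$, it is enough to study the limit $\eta\to+\infty$.

Define $X(\eta)$ as the value of $x$ at which $V/\varphi^2=\rc\sin^2b$. Since $V/\varphi^2$ is decreasing, (\ref{conE}) gives $x\geq X$ and
\begin{equation}
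\frac1h=\frac{\lambda e^{-x/2}}{\sin b}\leq\frac{\lambda e^{-X/2}}{\sin b}=T(X)\ ,\qquad X'=\frac{2D\cos b}{2-n(e^X)}\ .
\end{equation}
Once $\cos b\geq\frac12$, the function $X$ increases by at least $\delta/3$ over every unit interval. Hence $\varphi\to\infty$. If $I_\infty<\infty$, Lemma~\ref{L2}(a) shows that $t_+$ is finite, and $h\to\infty$.

Now let $\kappa\geq1$. From (\ref{conE}), (\ref{D}) and $\cos b\to1$,
\begin{equation}
(\ln\OV)'=-\frac{2(2-n)u}{\kappa}+2D\cos b\geq(1+n_1)-3\OV-o(1)\ .
\end{equation}
So $\OV$ has a positive lower bound at late times, and $|u|$ stays away from $1$. Therefore $H/h=\cos b-u/\kappa$ eventually exceeds a positive constant, and $a\to\infty$. If $I_\infty<\infty$, this gives $H\to\infty$ at $t_+$. If $I_\infty=\infty$, Lemma~\ref{L2}(b) gives $t_+=\infty$. We obtain the counterpart of Theorem~\ref{TJ}.

\begin{theorem}\label{TE}
Assume (A1) and (A2). For every solution of (E), $\varphi\to\infty$ in both time directions.
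\begin{enumerate}
\item[(i)] If $I_\infty<\infty$, every solution has a finite lifetime. For $\omega\geq0$ it begins and ends in a big rip.
\item[(ii)] If $I_\infty=\infty$ and $\omega\geq0$, every solution is complete.
\end{enumerate}
\end{theorem}

It is known classically that the conformal map between the frames can change the character of a singularity \cite{Bahamonde}. The rip in (i) is of this kind. It occurs where the Einstein frame density $\rc\sin^2b$ tends to zero, so the holonomy corrections cannot act on it.

\section{An alternative regularisation in Jordan frame}\label{sec:alt}

The big rip of Theorem~\ref{TJ} lies on the non-classical branch $\cos b\to-1$. In (J$^*$) both branches have the classical limit \cite{Han22}. We now show that this model has no singular solutions. Let $\kappa>5/3$.

At $b=\pi/2$ we have $z'=-D<0$. So this value is crossed at most once, from $\cos b<0$ to $\cos b>0$. On either side (\ref{eom}) and (\ref{conJ}) give
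\begin{equation}
N:=\ln|\tan b|-\tfrac32x\ ,\qquad N'=-\frac{D}{\cos b}\ ,\qquad \frac{V}{\varphi^2}\leq\rc\,e^{2N}\ .\label{N}
\end{equation}
As before, $\varphi$ is bounded above, so $N$ is bounded below. If $N$ is also bounded above as $\eta\to\infty$, then $x$ and $\tan b$ are bounded and $\int^\infty D\,d\eta$ converges. In that case $u\to0$, and $(\ln a)'=\cos b+o(1)$ stays away from zero.

If $\cos b>0$ at some time, $N$ decreases afterwards and this case applies. Then $h$ is bounded and $a\to\infty$, so the solution is future complete.

It remains to exclude $\cos b<0$ at all late times. Suppose that this holds, so that $z>0$ and $N$ increases. If $N$ were bounded, we would have $a\to0$ with $x$ bounded, contradicting $\varphi\rho\leq\rc$. Hence $N\to\infty$. We reach a contradiction in three steps.

First, consider a point where $1-\OV$ and $F=3\cos^2b-1-n$ are both sufficiently small. By (A2), $\sin b$ and $|\cos b|$ are bounded away from zero there. By (\ref{conJ}) so is $\varphi$, and $N$ is therefore below a fixed constant. Since $N\to\infty$, Lemma~\ref{L1} gives $\int D\,d\eta\geq\delta>0$ over every late unit interval.

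Second, $|\cos b|\leq z$ implies $z'\leq3z/\kappa-D$, and so
\begin{equation}
0<z(\eta+1)\leq e^{3/\kappa}z(\eta)-\delta\ .
\end{equation}
Thus $z$ has a positive lower bound and $\tan b$ is bounded. Then $N\to\infty$ forces $\varphi\to0$.

Third, (\ref{strip}) also holds for (J$^*$), because $|\sigma|\leq1$. A solution that is in a strip $0<z\leq Z$ at a sufficiently late time would therefore reach $z=0$. Hence $z\to\infty$ and $\cos b\to-1$. But then
\begin{equation}
(\ln\varphi\rho)'=\frac{2u}{\kappa}+3(1+w)\left(1+\frac u\kappa\right)+o(1)\geq3-\frac5\kappa-o(1)\ ,
\end{equation}
which again contradicts $\varphi\rho\leq\rc$.

So every solution has $\cos b>0$ in the far future and, by the symmetry $b\to\pi-b$, has $\cos b<0$ in the far past. Both $x$ and $h$ are bounded on the whole solution. By (\ref{eom}) and (\ref{table}), so are $H$ and $\dot H=hH'$.

\begin{theorem}\label{TS}
Assume (A1), (A2) and $\omega>8/3$. Every solution of (J$^*$) bounces and is complete. Along each solution the curvature and $\ln\varphi$ are bounded.
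\end{theorem}

\section{Conclusions}\label{sec:concl}

We have decided, for all initial data and all potentials satisfying (A2), whether effective loop quantum Brans-Dicke cosmology with matter is singular. For $\omega\geq9/2$ the answer is given by $I_0$ in the Jordan frame quantisation and by $I_\infty$ in the Einstein frame quantisation. The two conditions are independent, and all four combinations occur. In the following table each entry refers to every solution.
\begin{center}
\begin{tabular}{c|c|c|c}
$V(\varphi)$ & (J) & (E) & (J$^*$)\\ \hline
$\Lambda$ & \ big rip\ \ & \ complete\ \ & \ complete\\
$\Lambda\varphi$ & complete & complete & complete\\
$\Lambda\varphi^{3/2}$ & complete & big rip & complete\\
$\Lambda(1+\varphi^{3/2})$\ \ & big rip & big rip & complete
\end{tabular}
\end{center}

The inequivalence found in Ref.~\cite{AMZ} thus extends well beyond the Planck regime. The first row contains the standard matter content of dust, radiation and a cosmological constant. For it, no solution of (J) is complete and no solution of (E) is singular, however small $\Lambda$ and however large $\omega$ may be. The table also shows that a bounce and a bounded effective density do not by themselves resolve singularities in scalar-tensor LQC. Of the three effective theories, only (J$^*$) is non-singular for the whole class. This is a dynamical argument for preferring it.

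The bounds in (A2) cannot simply be dropped. For $V=\Lambda\varphi^n$ with $n<-1$, the constraint of (J) keeps $\varphi$ away from zero although $I_0<\infty$. For $n=2$ and $\Lambda>0$, the vacuum solution of (E) found in Ref.~\cite{AMZ} has finite limits of $\varphi$ although $I_\infty<\infty$. The thresholds on $\omega$ are sufficient, and we do not claim that they are optimal. All our statements concern the effective equations. Whether the singularities persist in the full quantum dynamics, or when the Lorentzian term is regularised separately \cite{SZM}, remains to be studied.

\end{document}
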